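\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{amsthm}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\sloppy
\title[Uniqueness of Gabor series by real variables]{A real-variable proof of the uniqueness of Gabor series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Belov's theorem that the system biorthogonal to a complete and minimal Gaussian Gabor system is complete in $L^2(\R)$. The proof uses only the Cauchy--Schwarz inequality and calculus on the real line.
\end{abstract}

\maketitle

\section{Introduction}

For a set $\Lambda\subset\R^2$ consider the Gaussian Gabor system
$$
\mathcal{G}_\Lambda:=\{e^{2\pi i yt}e^{-\pi(t-x)^2}\}_{(x,y)\in\Lambda}.
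$$
Suppose that it is complete and minimal in $L^2(\R)$. This happens for the integer lattice with one point removed, and also for sets of quite different shape; see \cite{ALS}. Let $\{g_{(x,y)}\}_{(x,y)\in\Lambda}$ be the biorthogonal system. The formal Gabor series of a function $f\in L^2(\R)$ is
$$
f\sim\sum_{(x,y)\in\Lambda}(f,g_{(x,y)})\,e^{2\pi i yt}e^{-\pi(t-x)^2}.
$$
Belov \cite{B} proved that different functions have different series. In other words, $\mathcal{G}_\Lambda$ is always a {\it Markushevich basis}.

\begin{theorem}[Belov]\label{main}
If $\mathcal{G}_\Lambda$ is complete and minimal in $L^2(\R)$, then its biorthogonal system $\{g_{(x,y)}\}_{(x,y)\in\Lambda}$ is complete in $L^2(\R)$. Equivalently, the coefficients $(f,g_{(x,y)})$ determine $f$.
\end{theorem}

For exponentials on an interval the corresponding result is due to Young \cite{Y} and, independently, to Gubreev and Kovalenko \cite{GK}. The stronger property of hereditary completeness may fail for $\mathcal{G}_\Lambda$; see \cite{BBB2}.

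The two earlier proofs of Theorem \ref{main} known to us pass to the Fock space by the Bargmann transform and work with the generating function of $\Lambda$. The original one \cite{B} uses expansions over a lattice, estimates for the Weierstrass $\sigma$-function and Hadamard factorization. Baranov, Belov and Borichev \cite{BBB1} found a simpler proof, which also covers a wide class of radial weighted Fock spaces. It relies on the density of polynomials, growth bounds for functions in the space and two estimates for planar Cauchy transforms.

The proof in this note stays in $L^2(\R)$ and uses no complex analysis. We introduce bounded products $*_c$ on $L^2(\R)$, $c\in\R$, such that the product of two different elements of $\mathcal{G}_\Lambda$ is their linear combination. Given $f$ with zero coefficients, these products yield a function $u(c)$ which solves two different first order equations with right hand side $-f$. Subtracting the equations gives $u=0$, and so $f=0$.

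Two ideas are borrowed. Up to a Gaussian weight, $*_c$ is the Duhamel convolution with base point $c$. Applying a functional to such a convolution is a classical device in the theory of exponential series; compare Leont'ev's interpolating function \cite{L} and the convolution of Berg \cite{Berg} and Dimovski \cite{D}. Also, the plan of pairing $f$ with a divided difference and then invoking the completeness of the original system appears in \cite{BBB1}. Our formula \eqref{two} corresponds to their divided difference, with an exponential in place of their auxiliary polynomial. What we add is the observation that on the real line the required bound is immediate, and the final step of differentiating in the base point. No result of these papers is used below.

Section 2 restates the theorem in convenient notation, and Section 3 contains the proof.

\textbf{Notations.} We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\R)$, and identify $(x,y)\in\R^2$ with $x+iy\in\C$. Integrals are oriented: $\int_c^s=-\int_s^c$.

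\section{Reduction to a problem on functionals}

Put
$$
\phi_z(t):=e^{-\pi t^2+2\pi zt},\qquad z\in\C,\ t\in\R.
$$
The element of $\mathcal{G}_\Lambda$ with index $\lambda=x+iy$ equals $e^{-\pi x^2}\phi_\lambda$. Hence the system $\{\phi_\lambda\}_{\lambda\in\Lambda}$ is complete, and the bounded linear functionals $\ell_\lambda(f):=e^{-\pi x^2}(f,g_{(x,y)})$ satisfy
$$
\ell_\lambda(\phi_\nu)=\delta_{\lambda\nu},\qquad \lambda,\nu\in\Lambda.
$$
We have to show that $f=0$ whenever $\ell_\lambda(f)=0$ for all $\lambda\in\Lambda$. Completeness will enter only through the following remark.

\begin{lemma}\label{finite}
Let $E\subset\Lambda$ be finite, and let $L$ be a bounded linear functional on $L^2(\R)$ with $L(\phi_\nu)=0$ for all $\nu\in\Lambda\setminus E$. Then $L=\sum_{\lambda\in E}L(\phi_\lambda)\ell_\lambda$.
\end{lemma}

\begin{proof}
The two sides agree on the complete system $\{\phi_\nu\}_{\nu\in\Lambda}$.
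\end{proof}

\section{Completeness of the biorthogonal system}

\subsection{Preliminary steps}
For $c\in\R$ and $p,q\in L^2(\R)$ define
\begin{equation}\label{def}
(p*_cq)(s):=\int_c^s p(t)\,q(s+c-t)\,e^{-2\pi(t-c)(s-t)}\,dt,\qquad s\in\R.
\end{equation}

\begin{lemma}\label{prod}
The bilinear operation $*_c$ satisfies $\|p*_cq\|\le\|p\|\,\|q\|$. For every $z\in\C$,
\begin{equation}\label{one}
(p*_c\phi_z)(s)=\phi_z(c)\,\phi_z(s)\int_c^s\frac{p(t)}{\phi_z(t)}\,dt.
\end{equation}
In particular,
\begin{equation}\label{two}
\phi_w*_c\phi_z=\frac{\phi_z(c)\,\phi_w-\phi_w(c)\,\phi_z}{2\pi(w-z)},\qquad w\ne z.
\end{equation}
\end{lemma}

\begin{proof}
If $t$ lies between $c$ and $s$, and $\tau$ is its distance to the nearer of these points, then $(t-c)(s-t)\ge\tau^2$. Therefore
$$
\biggl|\int_c^s e^{-4\pi(t-c)(s-t)}\,dt\biggr|\le2\int_0^\infty e^{-4\pi\tau^2}\,d\tau=\frac12,
$$
and the Cauchy--Schwarz inequality gives
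$$
|(p*_cq)(s)|^2\le\frac12\int_\R|p(t)|^2\,|q(s+c-t)|^2\,dt.
$$
Integrating in $s$, we obtain the norm estimate.

Since $t^2+(s+c-t)^2+2(t-c)(s-t)=c^2+s^2$, we have
\begin{equation}\label{ident}
\phi_z(t)\,\phi_z(s+c-t)\,e^{-2\pi(t-c)(s-t)}=\phi_z(c)\,\phi_z(s).
\end{equation}
This gives \eqref{one}. For $p=\phi_w$ the integrand in \eqref{one} is $e^{2\pi(w-z)t}$, and \eqref{two} follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $f\in L^2(\R)$ satisfy $\ell_\lambda(f)=0$ for all $\lambda\in\Lambda$. Fix a point $\mu\in\Lambda$.

Let $c\in\R$ and $\lambda\in\Lambda\setminus\{\mu\}$. By \eqref{two}, the bounded functional $p\mapsto\ell_\mu(p*_c\phi_\lambda)$ vanishes at $\phi_\nu$ for all $\nu\in\Lambda\setminus\{\lambda,\mu\}$. By Lemma \ref{finite} it is a linear combination of $\ell_\lambda$ and $\ell_\mu$, so it vanishes at $f$:
$$
\ell_\mu(f*_c\phi_\lambda)=0,\qquad \lambda\in\Lambda\setminus\{\mu\}.
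$$
Now Lemma \ref{finite} applies to the bounded functional $q\mapsto\ell_\mu(f*_cq)$ with $E=\{\mu\}$. Thus, for each $c\in\R$ there is a number $u(c)$ such that
\begin{equation}\label{key}
\ell_\mu(f*_cq)=u(c)\,\ell_\mu(q),\qquad q\in L^2(\R).
\end{equation}

Take any $z\in\C$ with $\ell_\mu(\phi_z)\neq0$. Writing $\int_c^s=\int_0^s-\int_0^c$ in \eqref{one} and using $\phi_z(0)=1$, we get
$$
f*_c\phi_z=\phi_z(c)\biggl(f*_0\phi_z-\phi_z\int_0^c\frac{f(t)}{\phi_z(t)}\,dt\biggr).
$$
Apply $\ell_\mu$, use \eqref{key} on both sides and divide by $\ell_\mu(\phi_z)$. The result is
$$
u(c)=\phi_z(c)\biggl(u(0)-\int_0^c\frac{f(t)}{\phi_z(t)}\,dt\biggr),\qquad c\in\R.
$$
Hence $u$ is locally absolutely continuous, and
\begin{equation}\label{ode}
u'(c)-2\pi(z-c)\,u(c)=-f(c)\qquad\text{for almost every }c.
\end{equation}

The function $z\mapsto\ell_\mu(\phi_z)$ is continuous by dominated convergence, and it equals $1$ at $z=\mu$. So \eqref{ode} holds for two different values of $z$, while $u$ does not depend on $z$. Subtracting the two equations, we find that $u=0$. Then \eqref{ode} gives $f=0$. \qed

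\subsection{Concluding remarks}

1. The proof also works in $L^r(\R)$, $1\le r<\infty$. As a function of $t$ between $c$ and $s$, the kernel $e^{-2\pi(t-c)(s-t)}$ is at most $1$ and has integral at most $2^{-1/2}$. So H\"older's inequality gives $\|p*_cq\|_r\le\|p\|_r\|q\|_r$, and nothing else changes. Thus, if $\mathcal{G}_\Lambda$ is complete and minimal in $L^r(\R)$, then its biorthogonal functionals separate the points of $L^r(\R)$.

\medskip

2. Other windows can be treated in the same way. Let $V$ be a convex function on an open interval $I\ni0$, with $V(0)=0$, and put $\phi_z(t)=e^{-V(t)+2\pi zt}$. For $c,s\in I$ replace the kernel in \eqref{def} and \eqref{ident} by
$$
k=\exp\bigl(V(t)+V(s+c-t)-V(c)-V(s)\bigr).
$$
Then \eqref{ident} remains true. If $I$ is bounded, then $k\le1$ by convexity. If $I=\R$ and $V(t)-\delta t^2$ is convex for some $\delta>0$, then $k\le e^{-2\delta(t-c)(s-t)}$. In both cases $\int_c^sk^2\,dt$ is bounded uniformly in $s$, so $*_c$ is a bounded product on $L^2(I)$. The proof goes through with $2\pi z-V'(c)$ in place of $2\pi(z-c)$ in \eqref{ode}. Hence every complete and minimal system $\{\phi_\lambda\}$ in $L^2(I)$ is a Markushevich basis. For $V=0$ on a bounded interval this is Young's theorem.

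\end{document}
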